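\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}}
\begin{document}
\begin{center}
{\Large \bf The Dip in the Superconducting Density of States:\\[4pt]
A Necessary Consequence of Retardation\\[4pt]
for Every Pairing Symmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.4in

In a Comment [1] on a letter of D.~Coffey and L.~Coffey [2], Varelogiannis
argued that the dip seen above the gap in the spectra of cuprates is not
evidence for d-wave pairing. He relied on photoemission data and on
numerical s-wave solutions of the Eliashberg equations, and he attributed
the dip to strong coupling and to the onset of Bose condensation. We prove
a stronger statement: with a retarded interaction the dip
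\underline{cannot be avoided}. For any pairing symmetry, any coupling
strength, any bounded boson spectrum and any temperature at which pairing
is present, the density of states crosses its normal value at least three
times, so that gap, peak, dip and hump are all present. The number three is
optimal. We obtain corresponding results for photoemission and for SIN and
SIS junctions, and we bound the depth and the energy of the dip.

Boson structure in the density of states has been calculated since the work
of Schrieffer, Scalapino and Wilkins [3]. After [1], the cuprate dip was
obtained from coupling to a spin resonance [4,5]. Berthod [6] compared
s-wave and d-wave models numerically and concluded that clear structures
require a peak both in the boson spectrum and in the electronic density of
states. The weak coupling limit on the real axis is studied in [7]. These
works treat particular spectra, and we know of no earlier general proof
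that a dip must occur. Our starting point, the $\omega^{-2}$ decay of the
pairing self-energy, was used by Bzdu\v{s}ek and Hlubina [8] to derive a
sum rule for the anomalous spectral function. Sum rules that follow from
fast decay are familiar in optics [9], and the passage from vanishing
moments to sign changes is classical [10]. Zeros of the gap function at
complex frequency, or dynamical vortices, are studied in [11].

We consider the anisotropic Eliashberg equations for a wide band with a
constant normal density of states, and set $\hbar=k_B=e=1$. The Fermi
surface carries a normalized measure $dk$. The symbol $\M_{y'}$ denotes
$\pi T\sum_{y'}$ over the fermionic Matsubara frequencies of both signs. At
$T=0$ it denotes $\frac12\int dy'$, and every nonzero frequency counts as a
Matsubara frequency. The equations are
\begin{equation}
\begin{aligned}
W_k(y)&=y+\M_{y'}\int dk'\,\lambda^Z_{kk'}(y-y')\,g_{k'}(y'),
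& g&=\frac{W}{\sqrt{W^2+\Phi^2}},\\
\Phi_k(y)&=\M_{y'}\int dk'\,\lambda^\Phi_{kk'}(y-y')\,f_{k'}(y'),
& f&=\frac{\Phi}{\sqrt{W^2+\Phi^2}},
\end{aligned}
\label{E}
\end{equation}
with gap function $\Delta_k(iy)=y\Phi_k(y)/W_k(y)$ and kernels
\[
\lambda^{Z,\Phi}_{kk'}(\nu)=\int\frac{\Omega^2}{\Omega^2+\nu^2}\,
\alpha^{Z,\Phi}_{kk'}(d\Omega).
\]
The measures $\alpha$ stand for $2\alpha^2F(\Omega)d\Omega/\Omega$. We
assume that they are carried by $(0,\Omega_0]$, that
$|\alpha^\Phi_{kk'}|\le\alpha^Z_{kk'}$, and that
$\int dk'\lambda^Z_{kk'}(0)\le\lambda$ for all $k$. Phonons
($\alpha^\Phi=\alpha^Z$), spin fluctuations ($\alpha^\Phi=-\alpha^Z$) and
their mixtures are included. The kernels may depend on temperature. Coulomb
repulsion will be added later.

We take real solutions with $\Phi$ even, $W$ odd, and $W>0$ for $y>0$. The
moduli of both kernels, integrated over $k'$, are bounded by
$\Lambda(\nu)=\lambda\Omega_0^2/(\Omega_0^2+\nu^2)$, and
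\[
E\equiv\M_{y'}\Lambda(y-y')=\tfrac{\pi}{2}\lambda\Omega_0\coth(\Omega_0/2T).
\]
Since $\lambda^Z(y-y')\ge\lambda^Z(y+y')$ for $y,y'>0$, we have
$y\le W\le y+E$ for $y>0$. Also $|\Phi|\le E$.

A solution defines a physical density of states when it continues to real
frequencies with a positive spectral matrix. Write the complex frequency as
$z=ip$. Let $\K$ be the class of functions $u(p)$ that are analytic in
$\re p>0$, with $\re u\ge0$ and with $|u|=1$ for real $p$. We call a
solution {\em causal} if, for each $k$, $g_k+if_k$ agrees at the positive
Matsubara frequencies with some $u_k\in\K$. The class $\K$ is compact under
locally uniform convergence and contains $1/u$ together with $u$. Functions
with non-negative real part are determined by their Matsubara values,
because these points violate the Blaschke condition.

The equations preserve $\K$. Indeed, each $u\in\K$ has a Herglotz
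representation
\[
u(p)=ic+\frac1\pi\int\Big[\frac1{p+i\epsilon}
+\frac{i\epsilon}{1+\epsilon^2}\Big]\rho(d\epsilon),
\qquad c\ \text{real},\quad\rho\ge0,
\]
which gives the correct values of $g+if$ at negative frequencies as well.
The inequality $\re u(R)\le1$ gives $\rho([-R,R])\le2\pi R$, and this
justifies summing under the integral. With the Bose and Fermi functions
$n_B,n_F$,
\begin{equation}
\M_{y'}\frac{\Omega^2}{\Omega^2+(y-y')^2}\,\frac1{y'+i\epsilon}
=\frac{\pi\Omega}2\left[\frac{1+n_B(\Omega)-n_F(\epsilon)}{y+i(\epsilon+\Omega)}
+\frac{n_B(\Omega)+n_F(\epsilon)}{y+i(\epsilon-\Omega)}\right].
\label{sum}
\end{equation}
The right side has positive real part when $y$ is replaced by $p$. Now
$W\pm i\Phi-y$ is a sum over $u^{\pm1}$ and $u^{\mp1}$ with the positive
kernels $\frac12(\lambda^Z+\lambda^\Phi)$ and
$\frac12(\lambda^Z-\lambda^\Phi)$. Hence $W\pm i\Phi$ continue analytically
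with real part at least $\re p$, they are complex conjugates for real $p$,
and
\begin{equation}
\big[(W+i\Phi)/(W-i\Phi)\big]^{1/2}\in\K .
\label{u}
\end{equation}
For a causal solution this function is $u_k$ itself, and
$g_k=\frac12(u_k+1/u_k)$ satisfies
\begin{equation}
g_k(p)=\frac{2p}\pi\int_0^\infty\frac{N_k(\omega)\,d\omega}{\omega^2+p^2},
\qquad N_k\ge0,\qquad\int_0^RN_k\,d\omega\le\pi R .
\label{N}
\end{equation}
Here $N_k=\re[\omega/\sqrt{\omega^2-\Delta_k^2(\omega)}]$ is the density of
states in the direction $k$, normalized to the normal state. Spectral
densities are understood as measures if they have singular parts.

Causal solutions exist in the usual s-wave and d-wave models. We show this
by the standard method of monotone iteration. (On the Matsubara axis,
existence and uniqueness for the isotropic model at $T>0$ are treated in
[12].)

\st{Proposition.} {\em Suppose that $\sigma_k\sigma_{k'}\alpha^\Phi_{kk'}\ge0$
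for some signs $\sigma_k$, as for isotropic attraction or for
$\alpha^\Phi=\cos2\varphi\cos2\varphi'\,\alpha^Z$. If (\ref{E}) has a
solution with $\Phi\not\equiv0$, it has a causal one with
$\sigma_k\Phi_k\ge0$ and $\Phi\not\equiv0$.}

\medskip
To prove this, write $g+if=e^{i\sigma_k\theta_k}$ with
$0\le\theta\le\pi/2$. One iteration of (\ref{E}) gives
\[
\tan\theta^{\rm new}_k(y)=
\frac{\M_{y'>0}\int dk'\,\sigma_k\sigma_{k'}
[\lambda^\Phi_{kk'}(y-y')+\lambda^\Phi_{kk'}(y+y')]\sin\theta_{k'}(y')}
{y+\M_{y'>0}\int dk'\,
[\lambda^Z_{kk'}(y-y')-\lambda^Z_{kk'}(y+y')]\cos\theta_{k'}(y')},
\]
which is an increasing map. Start from the constant $u_k=i\sigma_k\in\K$.
The iterates decrease to a solution, and by induction they dominate
$|\theta|$ for every other solution. They lie in $\K$ by (\ref{u}), so the
limit is causal by compactness. $\square$

For isotropic attraction at $T=0$ the limit is never zero. Take
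$\theta=\arctan(\delta/y)$ for $y\le1$ and $\theta=0$ for $y>1$. For $y\le1$
the numerator above is at least a constant times $\delta\ln(1/\delta)$, and
the denominator is at most $(1+\lambda)y$. For small $\delta$ the map
therefore increases this $\theta$, which then bounds all the iterates from
below.

From now on we consider an \underline{arbitrary} causal solution, with no
sign condition on the kernel. By $N$ we mean either one $N_k$ or an average
$\int dk\,w(k)N_k$, where $w\ge0$ is a normalized tunneling weight. The
corresponding average of $1-g_k(y)$ is called $h(y)$. We assume
$h\not\equiv0$, which says that the probed states are paired.

Retardation enters through one estimate. Let $x(y)=\sup_k|\Phi_k(y)|$. Then
\[
x(y)\le\M_{y'}\Lambda(y-y')\min\{1,x(y')/|y'|\}.
\]
Convolution with $\Lambda$ preserves the bound $O((1+|y|)^{-\gamma})$ for
$0\le\gamma\le2$, as one sees by separating $|y'|<|y|/2$ from the rest.
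Starting from $x\le E$, one step gives $x=O(y^{-1})$ and a second gives
$x=O(y^{-2})$. Thus, at positive Matsubara frequencies,
\begin{equation}
|\Phi_k(y)|\le\frac K{y^2},\qquad
0\le h(y)\le\frac{x(y)^2}{2y^2}\le\frac{K^2}{2y^6}.
\label{decay}
\end{equation}
Comparison with (\ref{N}) suggests the three sum rules
$\int_0^\infty\omega^{2j}(N-1)\,d\omega=0$, $j=0,1,2$. The first is
conservation of states, and it is the only one obeyed by BCS theory. The
following lemma extracts their content without assuming that the integrals
converge.

We say that a signed measure {\em shows the pattern} $(+,-,+)$ if it takes
these signs on three sets of frequencies lying one after another, and
similarly for other patterns. Its number of sign changes is the largest
number of alternations in a pattern that it shows.

\st{Lemma.} {\em Let $\mu\ne0$ be a signed measure on $[0,\infty)$ with
$\int|d\mu|/(1+\omega^2)<\infty$, and let
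$S(s)=\int\mu(d\omega)/(\omega^2+s)$. Suppose that $S(y^2)=o(y^{-2m})$,
$m\ge1$, along the fermionic or along the bosonic Matsubara frequencies.
Suppose that $S$ vanishes at $r\ge0$ points $s_j\notin(-\infty,0]$, counted
with multiplicity and symmetric under conjugation. Then $\mu$ has
$n\ge m+r$ sign changes. If $n=m+r$, the sign of $S(s)$ for all large $s$
is $(-1)^m$ times the last sign of $\mu$.}

\medskip
Suppose that $n\le m+r$. Placing zeros at the sign changes gives a real
polynomial $P$ of degree $n$ such that $P(\omega^2)\mu$ is non-negative and
not zero. (If $\mu$ is carried by finitely many points, place the zeros
between them.) The leading coefficient of $P$ has the last sign of $\mu$.
The polynomial $Q(v)=\prod_j(v+s_j)$ is positive for $v\ge0$. Fix $s>0$
different from the $s_j$. For a large Matsubara frequency $y$ put
$t_i=(2i-1)^2y^2$, and note that $(2i-1)y$ is a Matsubara frequency of the
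same kind. The function
\[
\frac{P(v)}{Q(v)\,(v+s)\prod_{i=1}^m(1+v/t_i)},\qquad v=\omega^2,
\]
vanishes at infinity. Expand it in partial fractions and integrate against
$\mu$. The poles at $-s_j$ contribute nothing. The pole at $-t_i$
contributes $O(y^{2(n-r)})S(t_i)$, which tends to zero. Monotone
convergence as $y\to\infty$ gives
\[
\frac{P(-s)}{Q(-s)}\,S(s)=
\int\frac{P(\omega^2)\,\mu(d\omega)}{Q(\omega^2)(\omega^2+s)}>0 .
\]
Multiply by $s$. The right side is then increasing in $s$. If $n<m+r$, the
left side tends to zero along the squared Matsubara frequencies, which is
impossible. So $n=m+r$, and the same identity gives the sign of $S$.
$\square$

\st{Theorem 1.} {\em $N-1$ shows the pattern $(-,+,-,+)$. If
$\Delta_k(z)\not\equiv0$ has $q$ zeros in the upper half plane, then
$N_k-1$ changes sign at least $3+2q$ times.}

\medskip
For $\mu=(N-1)d\omega$, equations (\ref{N}) and (\ref{decay}) give
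$S(y^2)=-\pi h(y)/2y$, which is non-positive and $O(y^{-7})$. The Lemma
with $m=3$ gives at least three sign changes. If there are exactly three,
the last sign is positive. If there are more, the pattern occurs
automatically. For the second statement use
\[
g_k-1=\frac{(u_k-1)^2}{2u_k},\qquad
u_k^2-1=\frac{2i\Phi_k}{W_k-i\Phi_k}.
\]
Each zero of $\Phi_k$ is a zero of $g_k-1$ of twice the order. Since $s=p^2$
maps $\re p>0$ conformally onto the cut plane, we may take $r=2q$.
$\square$

The dip is thus present in $N_k$ in every direction in which the gap is
present, while $N_k=1$ on a node. This is the association between gap and
dip that [1] emphasized in the photoemission data [13]. The theorem also
bounds the number of dynamical vortices by the number of crossings.

Photoemission measures the spectral function rather than $N_k$. Let
$A(\omega)$, $\omega\ge0$, be the sum of the spectral functions at $\omega$
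and $-\omega$, for the direction $k$ and any band energy $\xi$. Let
$A^{\rm n}$ be the same quantity for the normal solution $\Phi=0$, at the
same temperature and with the same kernel.

\st{Theorem 2.} {\em If $\Phi_k\not\equiv0$, then $A-A^{\rm n}$ shows the
pattern $(+,-,+)$.}

\medskip
With $D=W^2+\xi^2+\Phi^2$, the defining representation is
\[
y\int_0^\infty\frac{A\,d\omega}{\omega^2+y^2}=\frac WD
=\frac12\sum_\pm\Big[W\mp i\Phi+\frac{\xi^2}{W\pm i\Phi}\Big]^{-1}.
\]
The last form has positive real part in $\re p>0$, so a positive $A$
exists. For $\mu=(A-A^{\rm n})d\omega$,
\[
S(y^2)=\frac{(W^{\rm n}-W)(WW^{\rm n}-\xi^2)-W^{\rm n}\Phi^2}{y\,DD^{\rm n}},
\]
where
\[
W^{\rm n}-W=\M_{y'>0}\int dk'\,
[\lambda^Z_{kk'}(y-y')-\lambda^Z_{kk'}(y+y')]\,[1-g_{k'}(y')].
\]
This difference is $O(y^{-2})$ by (\ref{decay}) and the convolution bound.
Its integrand is non-negative, and a boson of frequency $\Omega$
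contributes to the kernel the factor
\[
\frac{4\Omega^2yy'}{[\Omega^2+(y-y')^2][\Omega^2+(y+y')^2]} .
\]
Since $\Phi_k\not\equiv0$ and $|\alpha^\Phi|\le\alpha^Z$, the direction $k$
is coupled to states with $g_{k'}<1$. Hence $W^{\rm n}-W\ge cy^{-3}$ for
large $y$, with $c>0$. The first term in the numerator of $S$ is then at
least of order $y^{-1}$, while the second is $O(y^{-3})$. Thus $S(y^2)$ is
positive for large $y$ and is $O(y^{-5})$. The Lemma with $m=2$ finishes
the proof. $\square$

The argument of [2] concerned SIS junctions. For two electrodes at the same
temperature the quasiparticle current, in units of the normal conductance,
is
\[
I(V)=\int N_1(\omega)N_2(\omega+V)\,[n_F(\omega)-n_F(\omega+V)]\,d\omega ,
\]
with $N_1,N_2$ extended evenly. The second electrode may be a normal metal,
$N_2=1$, or a superconductor of any symmetry. Neither the convolution nor
thermal smearing removes the dip.

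\st{Theorem 3.} {\em $I(V)-V$ shows the pattern $(-,+,-)$ on $V>0$. When
$I$ is an ordinary function, there are four consecutive voltage intervals,
starting at $V=0$, on which the mean conductance is respectively below,
above, below and above its normal value.}

\medskip
For a bosonic frequency $\nu\ge0$ define
$\Pi(\nu)=\M_y[1-g_1(y)g_2(y+\nu)]$. The substitution $y\to-y-\nu$ and the
oddness of $g$ give
\[
\Pi(\nu)-\Pi(0)=\tfrac12\M_y[g_1(y+\nu)-g_1(y)][g_2(y+\nu)-g_2(y)].
\]
Insert (\ref{N}). The bound on $\int_0^RN$ makes the resulting expression
absolutely convergent. Using
\[
\M_y\frac1{(y+i\epsilon)(y+\nu+i\epsilon')}
=\pi\,\frac{n_F(\epsilon)-n_F(\epsilon')}{\epsilon'-\epsilon-i\nu},
\]
we obtain
\begin{equation}
\Pi(\nu)-\Pi(0)=\frac{2\nu^2}\pi\int_0^\infty\frac{I(V)\,dV}{V(V^2+\nu^2)} .
\label{Pi}
\end{equation}
On the other hand, substitute $g_j(y)=\sgn y\,[1-h_j(|y|)]$ in the
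definition of $\Pi$. In the terms linear in $h_j$, the frequencies smaller
than $\nu$ in modulus cancel in pairs. In the quadratic term one argument
is always at least $\nu/2$. By (\ref{decay}),
\[
\Pi(\nu)-\nu=2\M_{y>\nu}[h_1(y)+h_2(y)]+O(\nu^{-6})=O(\nu^{-5}).
\]
Now take $\mu=(I/V-1)dV+\frac\pi2\Pi(0)\delta_0$, where $\delta_0$ is a
unit mass at the origin. By (\ref{Pi}),
$S(\nu^2)=\pi[\Pi(\nu)-\nu]/2\nu^2=O(\nu^{-7})$, so $\mu$ has at least three
sign changes. Since $\Pi(0)>0$, it starts with a positive mass at the
origin, and the pattern $(-,+,-)$ follows on $V>0$.

Choose $V_1<V_2<V_3$ at which $I-V$ has these signs. If $I-V$ never
exceeded its value at $V_3$ for $V>V_3$, then $\nu^2S(\nu^2)$ would diverge
to $-\infty$, whereas it tends to zero. So $I-V$ is larger at some
$V_4>V_3$. The required intervals have the endpoints $0,V_1,\dots,V_4$.
$\square$

We next make the dip quantitative. Let $\omega_1$ be the frequency at which
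$N$ first exceeds one, that is, the bottom of the support of the positive
part $(N-1)_+$.

\st{Theorem 4.} {\em Let $a>0$ and $b\ge3a$ be Matsubara frequencies such
that $H=a^3h(a)>0$ and
\begin{equation}
y^6h(y)\le Hb^3/3\quad\text{for all Matsubara frequencies }y\ge b.
\label{b}
\end{equation}
By (\ref{decay}), such a $b$ exists. Put $\kappa=H/b^3$. Then
\begin{equation}
\int_{\omega_1}^\infty\frac{\omega^2\,(1-N)_+}{\cosh(\pi\omega/2b)}\,d\omega
\ \ge\ \frac{\pi H}4 ,
\label{area}
\end{equation}
and $N\le1-\pi\kappa/8$ on a set of positive measure between $\omega_1$ and
$\omega_2=(4b/\pi)\ln(16/\pi\kappa)$.}

\medskip
Put $y_j=(2j-1)b$ and, for $n\ge2$,
\[
\Psi_n(\omega)=\frac{a^2}{a^2+\omega_1^2}\,
\frac{\omega^2(\omega^2-\omega_1^2)}{\omega^2+a^2}
\prod_{j=1}^n\Big(1+\frac{\omega^2}{y_j^2}\Big)^{-1}.
\]
Partial fractions and (\ref{N}) give
\begin{align*}
\frac2\pi\int_0^\infty\Psi_n\,(N-1)\,d\omega
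={}&-H\prod_{j=1}^n\Big(1-\frac{a^2}{y_j^2}\Big)^{-1}\\
&+\sum_{j=1}^nc_j\,\frac{y_j^2}{y_j^2-a^2}\,
\frac{a^2(y_j^2+\omega_1^2)}{a^2+\omega_1^2}\,y_jh(y_j),
\end{align*}
where $c_j=\prod_{i\le n,\,i\ne j}(1-y_j^2/y_i^2)^{-1}$. Extending this
product to all $i\ne j$ increases its modulus, and the product formula for
the cosine then gives $|c_j|\le4/[\pi(2j-1)]$. The two fractions in the sum
are at most $9/8$ and $y_j^2$. By (\ref{b}) the sum is at most
\[
\frac4\pi\cdot\frac98\cdot\frac H3\sum_{j\ge1}\frac1{(2j-1)^4}
=\frac{\pi^3H}{64}<\frac H2 .
\]
Therefore $\int\Psi_n(N-1)\,d\omega\le-\pi H/4$.

Below $\omega_1$ both factors of this integrand are non-positive. Above
$\omega_1$ we have $0\le\Psi_n\le\omega^2\prod_j(1+\omega^2/y_j^2)^{-1}$,
and the product decreases to $1/\cosh(\pi\omega/2b)$ as $n\to\infty$.
Dominated convergence proves (\ref{area}).

The weight $\omega^2/\cosh(\pi\omega/2b)$ has total integral $b^3$. From
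$1/\cosh v\le2e^{-v}$ and $(v^2+2v+2)e^{-v/2}<3.81$ for $v\ge0$, its
integral beyond $\omega_2$ is at most $2b^3e^{-\pi\omega_2/4b}=\pi H/8$.
Since $(1-N)_+\le1$, at least $\pi H/8$ of (\ref{area}) comes from
$(\omega_1,\omega_2)$. The last assertion follows. $\square$

The frequencies $a$ and $b$ can be given in terms of the interaction. Take
a Matsubara frequency $a\ge\max(\Omega_0,12E)$. Let $X$ be the supremum
over $k$ of the right side of the equation for $\Phi_k(a)$ with
$|\alpha^\Phi|$ and $|f|$ in place of $\alpha^\Phi$ and $f$. Let $\eta$ be
the $w$-average of $\Phi_k(a)^2/X^2$, and suppose $\eta>0$. For the
solutions of the Proposition, $\eta=1$ in the isotropic model. In the
$\cos2\varphi$ model with isotropic $\alpha^Z$ and uniform weight,
$\eta=1/2$. We claim that {\em every Matsubara frequency
$b\ge7a\eta^{-1/3}$ satisfies (\ref{b})}.

Let $\beta=\sup_{y\ge a}y^2x(y)/a^2X$, which is finite by (\ref{decay}).
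For $y\ge a$, $|y'|\le a$ and $\Omega\le a$,
\[
\frac{\Omega^2+(a-y')^2}{\Omega^2+(y-y')^2}\le\frac{5a^2}{y^2},
\]
so these $y'$ contribute at most $5Xa^2/y^2$ to $|\Phi_k(y)|$. For $|y'|>a$
use $|f|\le\beta Xa^2/|y'|^3$. The terms with $|y'|>y/2$ contribute at most
$4\beta XEa/y^2$. For the others, $\Lambda\le8Ea/\pi y^2$ and
$\M_{|y'|>a}|y'|^{-3}\le1/2a^2$. Hence
$\beta\le5+(4+4/\pi)\beta E/a$, so that $\beta\le9$ and
$y^6h(y)\le81X^2a^4/2$. Finally, $W(a)\le13a/12$ and
$|\Phi(a)|/W(a)\le1/12$ give $h(a)\ge0.84\,\eta X^2/2a^2$. The claim follows
because $3\cdot81/0.84<7^3$.

In the isotropic model, for example, $b=7a$ gives a dip of depth at least
$\Delta(ia)^2/1800a^2$, at an energy exceeding $a$ by at most a logarithmic
factor. The constant is crude, but we shall see that the order
$(\Delta/\Omega_0)^2$ is exact at weak coupling.

An instantaneous repulsion spoils the decay (\ref{decay}), but it produces
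the dip in another way. Subtract from the right side of the equation for
$\Phi_k$ the constant
\[
c_k=\int dk'\,U_{kk'}C_{k'},\qquad C_k=\M_{|y'|<\omega_c}f_k(y'),
\]
where $U$ is a bounded, real, symmetric, positive semidefinite kernel. This
adds an imaginary constant to $W\pm i\Phi$ and leaves (\ref{u}) and
(\ref{N}) unchanged. If $c_k\equiv0$, as for d-wave pairing with an on-site
repulsion, Theorems 1--4 apply as they stand.

\st{Theorem 5.} {\em For every causal superconducting solution with such a
repulsion, $N_k-1$ shows the pattern $(-,+,-,+)$ for a set of directions of
positive measure. In the isotropic model with any $\mu^*\ge0$ this holds
for $N$.}

\medskip
Only the case in which $c$ is nonzero remains. Positivity of $U$ gives
$\int dk\,c_kC_k>0$, so $c_kC_k>0$ on a set of positive measure. For such
$k$, $\Phi_k$ has the sign of $C_k$ at some Matsubara frequency. Since
$\Phi$ is bounded, $f=O(1/y)$, and $\Phi_k(y)$ tends to $-c_k$, which has
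the opposite sign. So $\Phi_k$ vanishes at some real $p>0$. This is the
Morel--Anderson node [14,11]. As in Theorem 1, it is a double zero of $S$.
Moreover $S(y^2)$ is non-positive and $O(y^{-3})$. The Lemma with $m=1$ and
$r=2$ gives the pattern. $\square$

Within this framework, a superconductor with no dip in any direction must
therefore have an instantaneous \underline{attraction}, as the BCS model
does.

It remains to show that three crossings and the depth $(\Delta/\Omega_0)^2$
cannot be improved. Take the isotropic model at $T=0$ without repulsion,
with $\alpha^Z=\alpha^\Phi=\lambda\alpha_0$. Here $\alpha_0$ is the
probability measure for which $\Omega^2\alpha_0(d\Omega)$ is proportional
to $(1-t^2)^{3/2}dt$, with $\Omega^2=2+t$ and $|t|\le1$. Put
\[
\chi(z)=\int\frac{\Omega^2\,\alpha_0(d\Omega)}{\Omega^2-z^2}.
\]
This function is a positive multiple of $3\zeta-\zeta^3$, where
$z^2=2-\frac12(\zeta+1/\zeta)$ and $|\zeta|\le1$. On the real axis it is
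real and nonzero outside $1<\omega<\sqrt3$, and
$|\chi|\ge c(1+\omega)^{-2}$ everywhere. Inside that interval
$\zeta=e^{i\phi}$ with $0<\phi<\pi$, and
$d\arg\chi/d\phi=24\sin^2\phi/|3-\zeta^2|^2>0$. So $\arg\chi$ increases from
$0$ to $\pi$, and $\re\chi^2$ has exactly two positive zeros, both simple.
The following statement has the form expected from weak coupling theory
[3,7]. We need it with a uniform error.

\st{Theorem 6.} {\em For small $\lambda$, the solution given by the
Proposition has a gap edge $\Delta_0=O(\lambda)$, and $N-1$ changes sign
exactly three times. For $\omega\ge1/2$,}
\begin{equation}
N(\omega)-1=\frac{\Delta_0^2}{2\omega^2}
\Big[\re\chi(\omega)^2+O(\lambda)(1+\omega)^{-4}\Big].
\label{weak}
\end{equation}

\medskip
We now regard $\Phi$ and $\tilde z=iW$ as functions of $z$ in the closed
first quadrant. Equation (\ref{sum}) gives the real axis equations of [3],
\begin{align*}
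\tilde z&=z+\lambda\int_0^\infty N(\epsilon)
[L(\epsilon-z)-L(\epsilon+z)]\,d\epsilon,\\
\Phi(z)&=\lambda\int_0^\infty B(\epsilon)\,\ell(\epsilon,z)\,d\epsilon,
\qquad\ell(\epsilon,z)=L(\epsilon-z)+L(\epsilon+z).
\end{align*}
Here $L(v)=\frac12\int\Omega\,\alpha_0(d\Omega)/(\Omega+v)$,
$\ell(0,z)=\chi(z)$, and $B=\re[\Phi/\sqrt{\tilde z^2-\Phi^2}]$ satisfies
$|B|\le N$. The equation for $\Phi$ is at first understood with its value
at $z=0$ subtracted. Our choice of $\alpha_0$ makes
$L=O((1+|v|)^{-1})$ and $L'=O((1+|v|)^{-2})$, with $L'$ H\"older continuous
of exponent $1/2$ up to the real axis. In particular
\begin{equation}
|\ell|\le\frac C{1+|\epsilon-z|},\qquad\text{and}\qquad
|\ell|\le\frac{C(1+\epsilon)}{(1+|z|)^2}\quad\text{for }\epsilon<|z|/2 .
\label{ell}
\end{equation}
Constants $C$ are independent of $\lambda$.

First, split the integrals at $\epsilon=2|z|+4$ and use
$\int_0^RN\le\pi R$ and $|\Phi(0)|\le E$. This gives
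$\tilde z=z[1+O(\lambda)]$ and $|\Phi|\le C\lambda(1+|z|)$. It also gives
$d\tilde z/d\omega=1+O(\lambda)$ on $[\frac12,2]$. Hence
$|B|\le C|\Phi|/\epsilon$ for $\epsilon\ge1/2$. So $B$ is bounded there,
$\Phi$ grows at most logarithmically, and $B=O(\epsilon^{-1/2})$. The
unsubtracted integral therefore converges, and it equals $\Phi$ because
both vanish at $i\infty$. By (\ref{ell}), each further substitution gains
one power of $|z|$, up to a logarithm, until $\Phi=O(|z|^{-2})$. Thus
$Y=\sup(1+|z|)^2|\Phi|$ is finite.

Secondly, on $[0,1)$ the functions $\tilde z\pm\Phi$ are real and analytic.
They are strictly increasing, because they map the upper half plane into
itself. As $\Phi(0)>0$, the function $\tilde z+\Phi$ is positive, while
$\tilde z-\Phi$ has one zero $\Delta_0=O(\lambda)$. Consequently $N=0$ below
$\Delta_0$, and $N=\tilde z/\sqrt{\tilde z^2-\Phi^2}\ge1$ on $(\Delta_0,1)$.
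On this interval $|B|\le CYN/\epsilon$, whence
$\int_0^{1/2}\epsilon^{1/2}|B|\,d\epsilon\le CY$.

Thirdly, put $\Delta_*=\lambda\int_0^{1/2}B\,d\epsilon$. For
$\epsilon\le1/2$ we have
$|\ell(\epsilon,z)-\chi(z)|\le C\epsilon(1+|z|)^{-2}$. For
$\epsilon\ge1/2$ we have $|B|\le CY\epsilon^{-3}$. With (\ref{ell}) these
give
\[
|\Phi-\Delta_*\chi|\le C\lambda Y(1+|z|)^{-2}.
\]
The H\"older bound on $L'$ gives the same estimate for the derivative on
$[\frac12,2]$. For small $\lambda$ it follows that $Y\le C|\Delta_*|$, and
so $\Phi=\Delta_*[\chi+O(\lambda)(1+|z|)^{-2}]$. At $z=\Delta_0$ this yields
$\Delta_*=\Delta_0[1+O(\lambda)]$.

Expanding $N=\re(1-\Phi^2/\tilde z^2)^{-1/2}$ now proves (\ref{weak}), with
an error that is also $O(\lambda)$ after one differentiation on
$[\frac12,2]$. Each of the two simple zeros of $\re\chi^2$ produces exactly
one crossing, and there is no other crossing above $1/2$. The third sign
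change is at $\Delta_0$. $\square$

In this example $\Delta(i\Omega_0)=\Delta_0\chi(i\Omega_0)[1+O(\lambda)]$,
so the lower bound following Theorem 4 and the actual depth are both of
order $(\Delta_0/\Omega_0)^2$. The dip stays at the boson energy while
$\Delta_0\to0$, so its position is not a fixed multiple of the gap. Since
it survives at arbitrarily weak coupling, its mere existence does not
indicate a cross-over to Bose condensation either.

Notice that our results assume a constant normal density of states and the
absence of vertex corrections. They do not address the bias asymmetry of
the cuprate spectra or the enhancement of the dip by a van Hove singularity
[6]. Nor do they exclude that the detailed shape of a dip carries
information on the gap or on the boson.

In conclusion, within Eliashberg theory a retarded interaction always
produces a peak, a dip and a hump. The presence of this structure
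\underline{cannot} distinguish d-wave from s-wave pairing, because it is
obligatory for both.

\newpage
\centerline{\bf REFERENCES}
\begin{enumerate}

\item G. Varelogiannis, Preprint cond-mat/9507073 (1995)

\item D. Coffey and L. Coffey, Phys. Rev. Lett. {\bf 70}, 1529 (1993)

\item J.R. Schrieffer, D.J. Scalapino and J.W. Wilkins, Phys. Rev. Lett.
{\bf 10}, 336 (1963)

\item Ar. Abanov and A.V. Chubukov, Phys. Rev. B {\bf 61}, R9241 (2000)

\item M. Eschrig and M.R. Norman, Phys. Rev. Lett. {\bf 85}, 3261 (2000)

\item C. Berthod, Phys. Rev. B {\bf 82}, 024504 (2010); arXiv:1006.2105

\item S. Mirabi, R. Boyack and F. Marsiglio, Phys. Rev. B {\bf 101},
064506 (2020); arXiv:1912.09460

\item T. Bzdu\v{s}ek and R. Hlubina, Philos. Mag. {\bf 95}, 609 (2015);
arXiv:1401.5598

\item M. Altarelli, D.L. Dexter, H.M. Nussenzveig and D.Y. Smith,
Phys. Rev. B {\bf 6}, 4502 (1972)

\item G. P\'olya and G. Szeg\H{o}, {\em Problems and Theorems in Analysis},
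Vols. I and II (Springer, 1972 and 1976)

\item M.H. Christensen and A.V. Chubukov, Phys. Rev. B {\bf 104}, L140501
(2021); arXiv:2107.08012

\item D. Rens, Preprint arXiv:2611.21773 (2026)

\item D.S. Dessau et al., Phys. Rev. Lett. {\bf 66}, 2160 (1991)

\item P. Morel and P.W. Anderson, Phys. Rev. {\bf 125}, 1263 (1962)

\end{enumerate}

\end{document}
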